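\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{examplecont}{Example 1 (continued)}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hb}{\hat\beta}

\begin{document}

\title{Identification of present bias and naivete by proxy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Heidhues and Strack showed that, without parametric assumptions, the time at which a sophisticated or fully naive agent completes a task reveals nothing about her time preferences. We prove the same for partially naive agents, the case they left open. We then solve the identification problem by adding a proxy: a message, unrelated to the agent's costs, that announces the odds of a fine and of an extension. Under a testable condition, completion rates alone point identify the discount factor, present bias and naivete. Costs may be nonstationary, serially correlated, privately foreseen and heterogeneous, with an unknown distribution. Under stronger testable conditions, the method recovers the agent's entire belief about her future self, or the distribution of time preferences in a mixed population.
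\end{abstract}

\section{Introduction}

\subsection{Background}

People file tax returns, pay tickets and submit reports at the last moment, and this is commonly read as evidence of present bias. The standard model has three parameters (Laibson, 1997; O'Donoghue and Rabin, 2001): the long-run discount factor $\delta$, the present bias $\beta$, and the present bias $\hb$ that the agent expects of her later selves. She is sophisticated if $\hb=\beta$, fully naive if $\hb=1$, and partially naive otherwise. Policy depends on telling these parameters apart, since $\beta$ governs whether a commitment would help her and $\hb$ governs whether she would accept it.

Completion times are plentiful, and they have been used to estimate this model under parametric assumptions (e.g., Martinez et al., 2023). Heidhues and Strack (2021) showed that such estimates face an \emph{identification problem}:
\begin{quote}
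\emph{Unless the distribution of the agent's costs is restricted in advance, the timing of her choices carries no information about her time preferences.}
\end{quote}
Our running example is a taxpayer who almost always files on the last day. Perhaps she procrastinates. Perhaps she is time consistent and waits for a quiet evening that rarely comes. The analyst does not see her cost of filing, and a suitable cost distribution makes either story fit exactly. This is so even if costs are known to be i.i.d.\ and completion probabilities are observed without error.

Two questions remain. The first is whether the impossibility is general. Heidhues and Strack prove it for sophisticated and for fully naive agents, and they explain why neither proof extends to partial naivete. The second, and the more important, is what would restore identification. They add data on the agent's willingness to pay to be rid of the task and obtain bounds, in closed form for a sophisticated agent with i.i.d.\ costs. To our knowledge, no existing result point identifies present bias and naivete from completion rates when the cost distribution is unknown.

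\subsection{Contribution}

We answer both questions. Theorem \ref{T:impossible} extends the impossibility to every degree of naivete. Theorem \ref{T:main}, the main result, overcomes it with an idea that Tsakas (2023) introduced to identify beliefs under state-dependent utility. He enlarges the state space by a \emph{proxy}, a variable with objective probabilities in which the agent has no stakes of its own. The unknown belief then appears as the weights in a mixture of observable objects, and linear independence determines the weights.

Here is the proxy for the taxpayer. On the morning of the deadline, she receives a randomly drawn message with three probabilities $(z,b,x)$. It tells her what happens if she does not file today.

\begin{center}
\begin{tabular}{cl}
\hline
Probability & Consequence of not filing today\\
\hline
$z$ & The case is closed and she is fined tomorrow.\\
$1-z-b$ & The case is closed without a fine.\\
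$b$ & She may still file tomorrow. If she does not, she is\\
 & fined the day after with probability $x$.\\
\hline
\end{tabular}
\end{center}

\noindent The analyst records only when she files. From these records we construct two curves for taxpayers on the margin of filing today. The first, $S(x)$, is the share who would fail to use an extension. The second, $M(x)$, measures how strongly tomorrow's threat affects today's decision. They are linked by
\begin{equation}\label{E:mixture}
M(x)=\delta\,\E\bigl[S(x\xi)\bigr],\qquad \xi=\frac{\min\{U,\hb\}}{\beta},
\end{equation}
where $U$ is uniform on $[0,1]$. So one observed curve is a mixture of rescaled copies of the other, and the weights depend on time preferences alone. Subject to a mild regularity condition, the weights are determined unless $S$ follows a power law near zero.

The agent makes no forecasts, states no valuations and is offered no commitment. We also drop the assumptions of stationary, independent and homogeneous costs, under which the impossibility already holds. Theorem \ref{T:belief} allows her to be uncertain about her future self and recovers her entire belief. Theorem \ref{T:population} recovers the distribution of time preferences, for instance when there are finitely many types, however these are correlated with costs.

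\subsection{Literature}

Earlier positive results fall into two streams. The first uses choice frequencies and takes the distribution of payoff shocks as known. Exclusion restrictions then carry information about an exponential discount factor (Abbring and Daljord, 2020a) and about more general discount functions (Daljord et al., 2019; Tsubota, 2021; Abbring et al., 2025). Mahajan et al.\ (2020) allow partial naivete and several types of agent in a three-period model. Fang and Wang (2015) claimed identification of partial naivete in a stationary logit model, but Abbring and Daljord (2020b) showed that the argument fails. We do not treat that finite-state model. We need richer variation than this stream does, and in return we need neither a known shock distribution nor independence over time.

The second stream collects other kinds of data. Augenblick and Rabin (2019) combine advance choices with predictions. Carrera et al.\ (2022) and Allcott et al.\ (2022) show by an envelope argument that valuations of future incentives, together with forecasts of one's own behavior, reveal $\hb$. Equation \eqref{E:mixture} rests on an integrated form of their argument. What is new is that its two sides can be recovered from completion rates, and that it can be solved without forecasts. Strack and Taubinsky (2021) show that preference reversals say little when taste shocks are unrestricted, and that suitable monetary valuations do better. Axiomatic work identifies beliefs about future selves from complete preferences over menus (Dekel and Lipman, 2012; Ahn et al., 2020).

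Several of our tools are borrowed. Laury et al.\ (2012) measure discounting in units of probability. Our $z$ acts as a special regressor (Lewbel, 2000), and our focus on marginal agents follows Heckman and Vytlacil (2005). The proofs use a standard single-crossing argument (Karlin, 1968) and the moment method for random coefficients (Beran and Hall, 1992).

\subsection{Structure of the paper}

Section \ref{S:problem} sets out the model and proves the impossibility in general. Section \ref{S:main} defines a proxy and states the main result. Section \ref{S:belief} turns to uncertain beliefs, and Section \ref{S:population} to heterogeneous preferences. Section \ref{S:conclusion} discusses limitations. The Appendix contains the proofs.

\section{The identification problem formalized}\label{S:problem}

We begin with the model of Heidhues and Strack (2021), written in terms of costs. An agent can complete a task once, in one of the periods $1,\dots,N$. In period $n$ she learns the cost $c_n$ of doing it then, which may be negative. Costs are i.i.d.\ with a distribution $F$ that she knows. If she never completes the task, she suffers a fine with disutility $K\geq0$ in period $N+1$.

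Each self gives weight $1$ to the present and $\beta\delta^j$ to payoffs $j\geq1$ periods ahead. She expects later selves to use $\hb$ in place of $\beta$, and she waits when indifferent. We write $\theta=(\delta,\beta,\hb)\in(0,1]^3$ and $\lambda=\hb/\beta$.

By Heidhues and Strack (2021, Lemma 1), self $n$ completes the task if and only if $c_n<v_n$, where
\begin{equation}\label{E:recursion}
v_N=\beta\delta K,\qquad
v_n=\delta\,\E\bigl[\beta c\,\one\{c<\lambda v_{n+1}\}+v_{n+1}\one\{c\geq\lambda v_{n+1}\}\bigr]
\end{equation}
and $c\sim F$. Here $v_n$ is her perceived loss from waiting, and $\lambda v_{n+1}$ is the threshold she attributes to the next self. The analyst observes the hazard rates $p_n=\Pr(c<v_n)$.

Heidhues and Strack show that hazard rates are nondecreasing for every $\theta$. They prove a converse for $\hb=\beta$ and for $\hb=1$. The converse holds without this restriction.

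\begin{theorem}\label{T:impossible}
For every $\theta\in(0,1]^3$, every $K\in[0,\infty)$ and every sequence $0<p_1\leq\dots\leq p_N<1$, some $F$ with a density and bounded support generates the hazard rates $p_1,\dots,p_N$.
\end{theorem}

The difficulty under partial naivete is that \eqref{E:recursion} is neither linear nor monotone in $F$. The proof needs neither property. It bounds the gaps between consecutive thresholds from below, which is enough for Brouwer's theorem.

\begin{example}\textsc{(The taxpayer).}
She has four days to file, and her hazard rates are $(0.02,0.03,0.10,0.90)$. By Theorem \ref{T:impossible}, she may be patient and time consistent, with $\theta=(1,1,1)$. She may equally have $\theta=(0.96,0.5,0.75)$, or any other parameters.
\end{example}

\section{Main identification result}\label{S:main}

From now on we consider the agents who reach the deadline with the task undone, and we call that period date 1. An extension would allow completion at date 2.

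A \emph{population} consists of random variables $(K,c_1,c_2)$ and a $\sigma$-algebra $\I$, which describes what an agent knows at date 1. We assume that $K>0$ and $c_1$ are $\I$-measurable and that $c_2/K$ is integrable. The agent learns $c_2$ by date 2, and at date 1 she holds correct expectations about it given $\I$. The fine has disutility $K$ on whichever date it falls. Nothing else is assumed about the joint distribution, so the selection that took place before the deadline is immaterial. Until Section \ref{S:population}, all agents share the same $\theta$.

At the start of date 1 the agent sees a message $t=(z,b,x)$ with the meaning given in the Introduction. Messages range over
\[
T=Z\times[0,\bar b]\times[0,\bar x],
\]
where $Z\subset(0,1)$ is an open interval, $0<\bar b\leq1-\sup Z$ and $0<\bar x\leq1$. The \emph{data} are two functions of the message. The first, $A(t)$, is the probability of not completing the task at date 1. The second, $B(t)$, is defined for $b>0$. It is the probability of completing it at neither date, given that the lottery selects the extension. We say that $\theta$ is \emph{identified} if no other parameter value generates the same data, with any population.

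A \emph{weight} is a continuously differentiable function $\omega\geq0$ with compact support in $Z$ such that $\int\omega'(z)A(z,0,0)\,dz=1$. Given a weight, define for $0<x\leq\bar x$
\begin{align}
S(x)&=\lim_{b\downarrow0}\int\omega'(z)B(z,b,x)\,dz,\label{E:S}\\
M(x)&=\lim_{b\downarrow0}\frac{1}{bx}\int\omega(z)\bigl[A(z,b,0)-A(z,b,x)\bigr]dz.\label{E:M}
\end{align}
The weight selects agents who are on the margin at date 1 for some $z\in Z$. Lemma \ref{L:mixture} shows that both limits exist, and that $S$ is the survival function of these agents' normalized costs $c_2/(\beta\delta K)$.

Call $S$ \emph{regular} if, on some interval $(0,\varepsilon)$, it is twice continuously differentiable with $S'<0$, and the elasticity
\[
e(x)=xS''(x)/S'(x)
\]
is either constant or strictly monotone. Every nonconstant $S$ given by a power series near zero is regular, because $e$ is then analytic at zero. The lognormal, gamma and Weibull survival functions are regular too.

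\begin{definition}\textsc{(Proxy).}
The message is a proxy if it has the following properties.
\begin{itemize}
\item[$(P_0)$] \textsc{No stakes:} The message is independent of $(\I,c_2)$. The agent cares about it only through the date of completion and the fine.
\item[$(P_1)$] \textsc{Objective odds:} The lotteries are independent of everything else, and the agent's beliefs about them are the announced probabilities.
\item[$(P_2)$] \textsc{Relevance:} $A(z,0,0)$ is not constant on $Z$.
\item[$(P_3)$] \textsc{No power law:} For some weight, $S$ is regular and $e$ is strictly monotone near zero.
\end{itemize}
\end{definition}

Conditions $(P_0)$ and $(P_1)$ correspond to the no-stakes and objective-marginal conditions of Tsakas (2023). They are maintained assumptions, imposed on every candidate model. Randomizing the message and using a transparent lottery make them plausible.

The other two are properties of the data, so they are testable. Condition $(P_2)$ says that some agents respond to the chance of a fine, and it guarantees that weights exist. Condition $(P_3)$ takes the place of linear independence. A regular $S$ violates it exactly when $S(x)=S(0+)-Cx^k$ near zero, for some $C,k>0$. In that case all rescaled copies of $S$ lie, near zero, in one two-dimensional space.

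\begin{theorem}[Main identification result]\label{T:main}
Let $(P_0)$--$(P_2)$ hold.
\begin{itemize}
\item[(i)] If $(P_3)$ holds, then $(\delta,\beta,\hb)$ is identified, however small $\bar b$ and $\bar x$ are.
\item[(ii)] Suppose that $c_2/K$ is independent of $\I$ and that $S$ is regular. If $(P_3)$ fails, then for all sufficiently small $\bar x$ a continuum of parameter values generates the same data.
\end{itemize}
\end{theorem}

With independent costs and regular $S$, then, $(P_3)$ is necessary and sufficient for identification at every $\bar x$. The proof first establishes \eqref{E:mixture}. Letting $x\downarrow0$ gives $\delta=M(0+)/S(0+)$, and $(P_3)$ determines the distribution of $\xi$. When $S$ has nonzero linear and quadratic terms, the solution is explicit.

\begin{examplecont}
Suppose that the data give
\[
S(x)=e^{-x},\qquad M(x)=0.96-0.90x+0.54x^2+O(x^3).
\]
Matching coefficients in \eqref{E:mixture} yields $\delta=0.96$, $\E\xi=15/16$ and $\E\xi^2=9/8$. In general,
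\[
\E\xi=\frac{\hb(2-\hb)}{2\beta},\qquad
\E\xi^2=\frac{\hb^2(3-2\hb)}{3\beta^2},\qquad
1-\frac{3\,\E\xi^2}{4(\E\xi)^2}=\Bigl(\frac{1-\hb}{2-\hb}\Bigr)^2.
\]
The last expression equals $0.04$ here, so $\hb=0.75$ and $\beta=0.5$. The taxpayer is strongly present biased and aware of half of her bias.

With uniform costs, $S$ would be linear and small values of $x$ would reveal only $\delta$ and $\E\xi$. She could then also be sophisticated with $\beta=1/8$, or fully naive with $\beta=8/15$.
\end{examplecont}

\begin{remark}
Within the model of Section \ref{S:problem}, a single announced number can suffice. Let $K>0$, and let costs be positive with $F$ continuous and strictly increasing on $[0,\infty)$. Keep the deadline fixed and announce that the fine is enforced with probability $x$. Put $S(x)=\Pr(c\geq\beta\delta Kx)$ and define $M$ by \eqref{E:mixture}. By \eqref{E:recursion} and Lemma \ref{L:mixture}(ii), the last two hazard rates are $1-S(xM(x))$ and $1-S(x)$. Since $M\leq1$ and $S$ is invertible, they reveal both curves, and the proof of Theorem \ref{T:main}(i) applies.
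\end{remark}

\section{Actual beliefs about the future self}\label{S:belief}

An agent need not be certain about her future self-control (Eliaz and Spiegler, 2006; Heidhues and K\H{o}szegi, 2010). Suppose that she regards $\hb$ as a draw from a distribution $\mu$ on $(0,1]$, independent of her costs. We assume that the support of $\mu$ is bounded away from zero, although the analyst need not know the bound. Equation \eqref{E:mixture} continues to hold, with $\hb\sim\mu$ independent of $U$.

\begin{theorem}\label{T:belief}
Let $(P_0)$--$(P_2)$ hold, and fix a weight.
\begin{itemize}
\item[(i)] Suppose that $S(x)=\sum_{k\geq0}s_kx^k$ for small $x>0$, and let $\mathcal K=\{k\geq1:s_k\neq0\}$. If $\sum_{k\in\mathcal K}1/k=\infty$, then $(\delta,\beta,\mu)$ is identified. If the sum is finite and $c_2/K$ is independent of $\I$, then there are two distinct beliefs that generate the same data for all sufficiently small $\bar x$.
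\item[(ii)] Restrict attention to agents who do not overestimate their bias, so that $\mu([\beta,1])=1$. If $S(0+)>0$ and $S(\bar x)=0$, then $(\delta,\beta,\mu)$ is identified.
\end{itemize}
\end{theorem}

In part (i), each nonzero coefficient reveals one moment of $\xi$. The sum diverges for exponential costs. It also diverges for normal costs, since consecutive Hermite polynomials have no common root. Part (ii) requires no smoothness and allows discrete costs. It asks that the strongest threat be enough to make the marginal agents comply at date 2.

\begin{remark}
Some restriction on $\mu$ near zero is needed. Take any $\beta'<\beta$ and define $\mu'$ by
\[
\mu'((r,1])=\frac{\Pr(\xi>r/\beta')}{1-r},\qquad 0\leq r<1.
\]
By \eqref{E:xi} below, the right side is the survival function of a distribution on $(0,1]$, and $(\beta',\mu')$ induces the same distribution of $\xi$ as $(\beta,\mu)$. By Lemma \ref{L:equivalent}, the two cannot be told apart. The belief $\mu'$ puts mass arbitrarily close to $\hb=0$.
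\end{remark}

\section{Heterogeneous time preferences}\label{S:population}

We return to point beliefs, but let $\theta=(\delta,\beta,\hb)$ differ across agents. Formally, $\theta$ is $\I$-measurable with $\hb\geq\beta$, and it may be correlated with $(K,c_1,c_2)$ in any way.

The message may now list finitely many kinds of extension. Kind $j$ occurs with probability $b_j$ and carries the enforcement probability $x_j\in[0,\bar x]$, where $\sum_jb_j\leq\bar b$. The agent learns the kind before acting at date 2. For each $j$ with $b_j>0$, the analyst observes the probability $B_j$ of completing at neither date, given that kind $j$ is drawn. We replace $(P_3)$ by another testable condition, which concerns only the messages in $T$.

\begin{itemize}
\item[$(P_4)$] \textsc{Full range:} $A(\cdot,0,0)$ takes both values $0$ and $1$ on $Z$. Moreover, for some $z\in Z$ and $b>0$, we have $A(z,b,\cdot)\equiv1$, $B(z,b,0+)=1$ and $B(z,b,\bar x)=0$.
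\end{itemize}

In words, on either date the announced odds can move the completion rate from zero to one.

\begin{theorem}\label{T:population}
Let $(P_0)$, $(P_1)$ and $(P_4)$ hold. The distribution of $(\delta,\beta,\hb)$ is identified within each of the following classes:
\begin{itemize}
\item[(i)] distributions with finite support, of unknown size;
\item[(ii)] distributions under which every agent is sophisticated or fully naive and $\beta$ is bounded away from zero.
\end{itemize}
\end{theorem}

In particular, the shares of time-consistent, sophisticated and naive agents are identified, although each agent receives one message and completes the task at most once. The proof recovers the joint distribution of an agent's own curve $M$ and her realized cost. A ratio of transforms of these two objects cancels the cost distribution agent by agent. What is left is a mixture over preference types, which can be inverted.

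\section{Conclusion}\label{S:conclusion}

Under a fixed deadline and fine, the timing of choices says nothing about time preferences, whatever the agent's degree of naivete. Once the odds of a fine and of an extension vary, the same kind of data identifies the discount factor, present bias and naivete, with no model of costs.

Some assumptions remain. The agent maximizes expected utility, has correct expectations about her costs, and knows at date 1 how much the fine will hurt. The results also concern identification only. The formulas involve limits in $b$ and $x$, and the sample sizes needed for precise estimates are a separate question.

\appendix
\numberwithin{equation}{section}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{T:impossible}]
The case $N=1$ is trivial, so let $J=N-1\geq1$. Multiplying $K$ and all costs by a positive constant leaves the hazard rates unchanged. We may therefore assume $K\leq p_1/4$.

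Reverse signs and time by writing $y=-c$, $w_j=-v_{N-j}$ and $q_j=1-p_{N-j}$. Then $0<q_0\leq\dots\leq q_J<1$, and \eqref{E:recursion} reads
\[
w_0=-\beta\delta K,\qquad w_{j+1}=g(w_j),\qquad
g(u)=\delta\,\E\bigl[\beta y\,\one\{y>\lambda u\}+u\,\one\{y\leq\lambda u\}\bigr].
\]
We need a distribution of $y$ with $\Pr(y\leq w_j)=q_j$ for $j=0,\dots,J$.

Let $m=\min\{w_0,\lambda w_0\}\leq0$. For any vector $w$ with $0<w_1<\dots<w_J\leq1-q_0^J$, let $F_w$ spread the masses
\[
q_0,\quad q_1-q_0,\quad q_2-q_1,\quad\dots,\quad q_J-q_{J-1},\quad 1-q_J
\]
uniformly over the respective intervals
\[
[m-1,m],\quad[0,w_1],\quad[w_1,w_2],\quad\dots,\quad[w_{J-1},w_J],\quad[1-q_0^J,1].
\]
Then $F_w(w_j)=q_j$ for $j=0,\dots,J$. Compute $g$ under $F_w$, and put $w'_1=g(w_0)$ and $w'_{j+1}=g(w'_j)$. It suffices to find $w$ with $w'=w$. We use three bounds.

First, the top interval has mass $p_1$ and mean at least $1/2$, so $g(0)\geq\beta\delta p_1/2$. There is no mass between $\lambda w_0$ and $0$, so $g(w_0)=g(0)+\delta q_0w_0$. Hence
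\[
g(0)\geq w'_1\geq\beta\delta(p_1/2-K)\geq\gamma:=\beta\delta p_1/4.
\]

Second, for $0\leq u<\tilde u$,
\[
g(\tilde u)-g(u)=\delta(\tilde u-u)\Pr(y\leq\lambda u)
+\delta\,\E\bigl[(\tilde u-\beta y)\one\{\lambda u<y\leq\lambda\tilde u\}\bigr]
\geq\delta q_0(\tilde u-u),
\]
because $\beta y\leq\hb\tilde u\leq\tilde u$ on the last event. Thus $w'_2-w'_1\geq g(w'_1)-g(0)\geq\delta q_0\gamma$. By induction, $w'_{j+1}-w'_j\geq(\delta q_0)^j\gamma$.

Third, let $u=w_0$ or $u\in[0,1]$, and write $u^+=\max\{u,0\}$. Since $y\leq1$ and $\Pr(y\leq\lambda u)\geq q_0$, we have $g(u)\leq1-q_0(1-u^+)$. By induction, $w'_j\leq1-q_0^j$.

So $w'$ always lies in the compact convex set
\[
\mathcal C=\bigl\{w\in\mathbb R^J:\ w_1\geq\gamma,\ \ w_{j+1}-w_j\geq(\delta q_0)^j\gamma\ \text{ for }1\leq j<J,\ \ w_J\leq1-q_0^J\bigr\},
\]
which is therefore nonempty. On $\mathcal C$, the densities of $F_w$ have uniformly bounded support and vary continuously in $L^1$. Hence $g(u)$ is jointly continuous in $(w,u)$, and $w\mapsto w'$ is a continuous map from $\mathcal C$ to itself. Brouwer's theorem gives a fixed point.
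\end{proof}

The next two lemmas allow any belief $\mu$ on $(0,1]$, including a point mass. Let $\hb\sim\mu$ and $U$ be independent of each other and of the population. The variable $\xi=\min\{U,\hb\}/\beta$ lies in $(0,1/\beta]$ almost surely, and
\begin{equation}\label{E:xi}
\Pr(\xi>s)=(1-\beta s)\,\mu((\beta s,1])\qquad\text{for }0\leq s<1/\beta.
\end{equation}
Define the normalized costs $a_n=c_n/(\beta\delta K)$ and, for $x\geq0$,
\[
L(x)=\E\bigl[\beta a_2\one\{\beta a_2<\hb x\}+x\,\one\{\beta a_2\geq\hb x\}\,\big|\,\I\bigr].
\]

\begin{lemma}\label{L:mixture}
Let $(P_0)$ and $(P_1)$ hold.
\begin{itemize}
\item[(i)] $A(t)=\Pr\bigl(a_1\geq z+b\delta L(x)\bigr)$ and $B(t)=\Pr\bigl(a_1\geq z+b\delta L(x),\ a_2\geq x\bigr)$.
\item[(ii)] $L(0)=\beta\,\E[a_2\one\{a_2<0\}\mid\I]$, and $L(x)-L(0)=x\Pr(a_2\geq x\xi\mid\I)$ for $x>0$.
\item[(iii)] Under $(P_2)$, weights exist. For every weight and $0<x\leq\bar x$, the limits \eqref{E:S} and \eqref{E:M} exist, and $S(x)=\E[\omega(a_1)\one\{a_2\geq x\}]$. If $S$ is extended to all $x>0$ by this formula, then $M(x)=\delta\,\E[S(x\xi)]$.
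\end{itemize}
\end{lemma}

\begin{proof}
(i) After an extension, self 2 completes the task if and only if $c_2<\beta\delta Kx$, that is, $a_2<x$. Self 1 expects completion if and only if $c_2<\hb\delta Kx$, that is, $\beta a_2<\hb x$. Her loss from waiting is therefore
\[
z\beta\delta K+b\,\E\bigl[\beta\delta c_2\one\{\beta a_2<\hb x\}+\beta\delta^2Kx\,\one\{\beta a_2\geq\hb x\}\,\big|\,\I\bigr]
=\beta\delta K\bigl(z+b\delta L(x)\bigr).
\]
She waits if and only if $c_1$ is at least this large.

(ii) The formula for $L(0)$ is immediate. For fixed $a\in\mathbb R$, $x>0$ and $\hb\in(0,1]$, we have
\[
\beta a\one\{\beta a<\hb x\}+x\one\{\beta a\geq\hb x\}-\beta a\one\{a<0\}
=x\Pr\bigl(\min\{U,\hb\}\leq\beta a/x\bigr).
\]
Indeed, both sides equal $0$ if $a\leq0$, equal $\beta a$ if $0<\beta a<\hb x$, and equal $x$ otherwise. Set $a=a_2$ and take conditional expectations.

(iii) Let $\Omega(a)=\int_{-\infty}^a\omega$. For every real $a$,
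\[
\int\omega'(z)\one\{a\geq z\}\,dz=\omega(a),\qquad
\int\omega(z)\one\{a\geq z\}\,dz=\Omega(a).
\]
By Fubini's theorem, the normalization of a weight says $\E[\omega(a_1)]=1$. By $(P_2)$, $a_1$ lies in some compact subinterval of $Z$ with positive probability, so weights exist.

The integral in \eqref{E:S} equals $\E[\omega(a_1-b\delta L(x))\one\{a_2\geq x\}]$, and bounded convergence gives the formula for $S$. The expression under the limit in \eqref{E:M} equals
\[
\E\left[\frac{\Omega(a_1-b\delta L(0))-\Omega(a_1-b\delta L(x))}{bx}\right].
\]
By (ii), $0\leq L(x)-L(0)\leq x$, so the fraction is bounded by $\max\omega$. It converges to $\delta\,\omega(a_1)\Pr(a_2\geq x\xi\mid\I)$. Since $a_1$ is $\I$-measurable,
\[
M(x)=\delta\,\E[\omega(a_1)\one\{a_2\geq x\xi\}]=\delta\,\E[S(x\xi)].\qedhere
\]
\end{proof}

\begin{lemma}\label{L:equivalent}
Let $(\beta',\mu')$ induce $\xi'$. Suppose that $\Pr(a_2\geq x\xi'\mid\I)=\Pr(a_2\geq x\xi\mid\I)$ for all $0<x\leq\bar x$. Then $(\delta,\beta',\mu')$ generates the same data as $(\delta,\beta,\mu)$ with a suitable population.
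\end{lemma}

\begin{proof}
Keep $K$ and $\I$. Let $a'_1=a_1$. Let $a'_2=a_2$ when $a_2\geq0$, and $a'_2=\beta a_2/\beta'$ otherwise. Put $c'_n=\beta'\delta Ka'_n$. By Lemma \ref{L:mixture}(ii), $L$ is unchanged on $[0,\bar x]$. The events $\{a_2\geq x\}$ for $x\geq0$ are also unchanged. Now apply Lemma \ref{L:mixture}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
(i) Let $\theta$ and $\theta'$ generate the same data, and take the weight in $(P_3)$. The two models have the same $S$ and $M$ on $(0,\bar x]$. By $(P_3)$, $S(0+)>0$. Lemma \ref{L:mixture} and bounded convergence give $\delta=M(0+)/S(0+)=\delta'$.

Let $(0,\varepsilon)$ be the interval in $(P_3)$, with $\varepsilon\leq\bar x$, and put $f=-S'>0$ there. For $x<\varepsilon\min\{\beta,\beta'\}$, both $x\xi$ and $x\xi'$ lie in $(0,\varepsilon)$, so $\E S(x\xi)=\E S(x\xi')$. Writing $S(y)=S(0+)-\int_0^yf$ and using Fubini's theorem, we obtain for all such $x$
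\begin{equation}\label{E:crossing}
\int f(xs)D(s)\,ds=0,\qquad D(s):=\Pr(\xi>s)-\Pr(\xi'>s).
\end{equation}
Assume without loss of generality that $\lambda\leq\lambda'$. By \eqref{E:xi},
\[
D(s)=\begin{cases}
(\beta'-\beta)s & \text{if }0<s<\lambda,\\
-(1-\beta's)<0 & \text{if }\lambda\leq s<\lambda',\\
0 & \text{if }s\geq\lambda'.
\end{cases}
\]
Suppose that $(\beta,\lambda)\neq(\beta',\lambda')$. Then $D$ is nonzero on an interval, so by \eqref{E:crossing} it takes both signs. Hence $D>0$ on $(0,\lambda)$ and $D<0$ on the nonempty interval $(\lambda,\lambda')$.

Take two admissible values $x_1<x_2$, and let $\rho(s)=f(x_2s)/f(x_1s)$ for $0<s<\lambda'$. The derivative of $\log\rho$ with respect to $\log s$ is $e(x_2s)-e(x_1s)$, so $\rho$ is strictly monotone by $(P_3)$. Applying \eqref{E:crossing} at $x_1$ and $x_2$ gives
\[
\int_0^{\lambda'}\bigl(\rho(s)-\rho(\lambda)\bigr)D(s)f(x_1s)\,ds=0.
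\]
The first two factors both change sign exactly at $\lambda$. The integrand thus has the same strict sign at every $s\neq\lambda$, which is a contradiction. So $\beta=\beta'$ and $\lambda=\lambda'$, and hence $\hb=\hb'$.

(ii) By independence, $\Pr(a_2\geq y\mid\I)=S(y)$ for every weight. Since $e$ is constant near zero and $S$ is bounded, $S(y)=S(0+)-Cy^k$ on some $(0,\varepsilon)$, with $C,k>0$. We have $\E\xi^k=h_k(\hb)/\beta^k$, where
\begin{equation}\label{E:h}
h_k(r)=\E\bigl[\min\{U,r\}^k\bigr]=r^k-\frac{k}{k+1}\,r^{k+1}.
\end{equation}
The function $h_k$ is continuous and strictly increasing on $[0,1]$, with $h_k(0)=0$. So for each $\beta'\in(\beta/2,\beta)$ there is $\hb'\in(0,\hb)$ with $h_k(\hb')/\beta'^k=h_k(\hb)/\beta^k$. If $\bar x<\varepsilon\beta/2$, then $\E S(x\xi')=\E S(x\xi)$ for all $0<x\leq\bar x$, and Lemma \ref{L:equivalent} applies.
\end{proof}

The remaining proofs use two classical facts. First, a finite measure on the line is determined by its moment generating function on any open interval where that function is finite. The second is M\"untz's theorem, extended to intervals away from zero by Clarkson, Erd\H{o}s and Schwartz (see Borwein and Erd\'elyi, 1995, Chapter 4). For a set $\mathcal K$ of positive integers and $0\leq r<r'$, the span of $\{1\}\cup\{s^k:k\in\mathcal K\}$ is dense in $C[r,r']$ if and only if $\sum_{k\in\mathcal K}1/k=\infty$.

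\begin{proof}[Proof of Theorem \ref{T:belief}]
In both identification claims $S(0+)>0$, so $\delta=M(0+)/S(0+)$ is identified. It then suffices to identify the distribution of $\xi$. Indeed, the support of $\mu$ is bounded away from zero, so \eqref{E:xi} equals $1-\beta s$ for small $s$. This gives $\beta$, and then \eqref{E:xi} gives $\mu$.

(i) Since $\xi$ is bounded, $M(x)=\delta\sum_ks_k\E[\xi^k]x^k$ for small $x$. Two models with the same data thus have the same moments $\E\xi^k$ for $k\in\mathcal K$. If the sum diverges, M\"untz's theorem on an interval containing both supports shows that the two distributions of $\xi$ coincide.

If the sum is finite, so is the corresponding sum over $\mathcal K\cup(\mathcal K+1)$. By M\"untz's theorem and the Hahn--Banach theorem, some nonzero signed measure on $[1/2,1]$ annihilates the constants and all these powers. Its positive and negative parts have equal mass. Normalize them to beliefs $\mu\neq\mu'$. By \eqref{E:h}, $\int h_k\,d\mu=\int h_k\,d\mu'$ for all $k\in\mathcal K$. With a common $\beta$, it follows that $\E S(x\xi)=\E S(x\xi')$ for small $x$. By independence, Lemma \ref{L:equivalent} applies.

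(ii) Reweight the population by $\omega(a_1)$. Under the new measure, $a_2$ has survival function $S$, and $a_2<\bar x$ almost surely. For $x\geq\bar x$ we then have $\beta a_2<\hb x$, so the pointwise identity in the proof of Lemma \ref{L:mixture}(ii) shows that $x\,\E S(x\xi)$ is constant on $[\bar x,\infty)$. The data therefore determine $S(x)$ and $\E S(x\xi)$ for all $x>0$.

Let $a$ be distributed as $a_2$ given $a_2>0$ under the new measure, independently of $\xi$. Then
\[
\Pr(a\geq x)=\frac{S(x)}{S(0+)},\qquad \Pr(a/\xi\geq x)=\frac{\E S(x\xi)}{S(0+)},
\]
and both distributions are known. For $0<k<1$, the moment $\E\xi^{-k}$ is finite by \eqref{E:xi}, and it equals $\E[(a/\xi)^k]/\E[a^k]$. So the moment generating function of $-\log\xi$ is known on $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:population}]
Parts (i) and (ii) of Lemma \ref{L:mixture} were proved agent by agent, so they remain valid when $\theta$ is $\I$-measurable. By $(P_4)$, in every model that generates the data, $a_1$ lies in a compact subinterval of $Z$ and $0<a_2<\bar x$ almost surely. In particular, $L(0)=0$.

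Fix a regular conditional distribution of $a_2$ given $\I$, and put
\[
W(x)=\delta L(x)/x=\delta\Pr(a_2\geq x\xi\mid\I),\qquad x>0.
\]
This random function is nonincreasing, takes values in $[0,1]$, and satisfies $W(0+)=\delta$. Since $\hb\geq\beta$ and $a_2<\bar x$, the function $L$ is constant on $[\bar x,\infty)$. So $W(x)=\bar xW(\bar x)/x$ for $x\geq\bar x$.

\smallskip\noindent\textsc{Step 1: the joint distribution of $W$ and $a_2$.}
Fix $x_0,\dots,x_J\in(0,\bar x]$. For positive $b_0,\dots,b_J$, let
\[
V=a_1-\sum_{j=0}^Jb_jx_jW(x_j).
\]
As in Lemma \ref{L:mixture}(i), $B_0=\Pr(V\geq z,\ a_2\geq x_0)$. When the $b_j$ are small, $V$ lies in a compact subinterval of $Z$. Varying $z$ then reveals the distribution of $V$ on the event $\{a_2\geq x_0\}$, and hence $\E[V^n\one\{a_2\geq x_0\}]$ for every $n\geq0$.

This moment is a polynomial in $(b_0,\dots,b_J)$ that is known on an open set, so its coefficients are known. Up to known nonzero factors, those of degree $n$ include
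\[
\E\Bigl[\one\{a_2\geq x_0\}\prod_{j=1}^JW(x_j)^{n_j}\Bigr],\qquad n_1+\dots+n_J=n.
\]
A measure with bounded support is determined by its moments, and $x_0$ is arbitrary. Hence the distribution of $(a_2,W(x_1),\dots,W(x_J))$ is identified. So is the joint distribution of $a_2$ and the values of $W$ at $\bar x$ and at the rationals in $(0,\bar x)$. By monotonicity, these values determine $\delta=W(0+)$ and
\[
R(k)=\frac1\delta\int_0^\infty kx^{k-1}W(x)\,dx,\qquad 0<k<1.
\]

\smallskip\noindent\textsc{Step 2: cancelling the costs.}
Since $U$ is independent of the population,
\[
R(k)=\E[(a_2/\xi)^k\mid\I]=\E[a_2^k\mid\I]\;\E[\xi^{-k}\mid\theta],
\qquad
\E[\xi^{-k}\mid\theta]=\lambda^{-k}\,\frac{1-(1-\hb)k}{1-k}.
\]
Thus $R(k)$ is positive, finite and $\I$-measurable. For a Borel set $H\subseteq(0,1]$, conditioning on $\I$ gives
\begin{equation}\label{E:types}
\frac{1}{1-k}\,\E\left[\frac{a_2^k}{R(k)}\,\one\{\delta\in H\}\right]
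=\E\left[\frac{\lambda^k}{1-(1-\hb)k}\,\one\{\delta\in H\}\right].
\end{equation}
The left side is identified by Step 1. The right side is finite, because $\lambda$ is bounded in both classes. It remains to show that, for each $H$, the right side determines the distribution of $(\beta,\hb)$ on the event $\{\delta\in H\}$.

\smallskip\noindent\textsc{Step 3: class (i).}
Put $\sigma=1-\hb$. The pair $(\lambda,\sigma)$ determines $(\beta,\hb)$. So it suffices to show that the functions $k\mapsto\lambda^k/(1-\sigma k)$ are linearly independent on $(0,1)$ for distinct pairs $(\lambda,\sigma)$. Take a finite linear combination that vanishes. Exponentials with distinct bases are linearly independent over the rational functions. Hence, for each $\lambda$, the corresponding combination of the functions $1/(1-\sigma k)$ vanishes. These functions have distinct poles, except for the constant function at $\sigma=0$. So every coefficient is zero.

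\smallskip\noindent\textsc{Step 4: class (ii).}
Let $Y$ be an independent standard exponential variable, and put $\Lambda=\log\lambda+(1-\hb)Y$. The right side of \eqref{E:types} equals $\E[e^{k\Lambda}\one\{\delta\in H\}]$, so the distribution of $\Lambda$ on $\{\delta\in H\}$ is identified. If $\hb=1$, then $\Lambda=-\log\beta$, which is bounded. If $\hb=\beta<1$, then $\Lambda=(1-\beta)Y$. For all large $r$, therefore,
\[
\Pr(\Lambda>r,\ \delta\in H)=\E\bigl[e^{-r/(1-\beta)}\,\one\{\hb=\beta<1,\ \delta\in H\}\bigr].
\]
This transform determines the distribution of $\beta$ on the event $\{\hb=\beta<1,\ \delta\in H\}$. Subtracting the contribution of these agents from the distribution of $\Lambda$ leaves the distribution of $-\log\beta$ on the event $\{\hb=1,\ \delta\in H\}$.
\end{proof}

\section*{References}
\begin{small}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
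\item Abbring, J.H. and Daljord, \O. (2020a). Identifying the discount factor in dynamic discrete choice models. \emph{Quantitative Economics} 11, 471--501.
\item Abbring, J.H. and Daljord, \O. (2020b). A comment on ``Estimating dynamic discrete choice models with hyperbolic discounting'' by Hanming Fang and Yang Wang. \emph{International Economic Review} 61, 565--571.
\item Abbring, J.H., Daljord, \O. and Iskhakov, F. (2025). Identifying present-biased discount functions in dynamic discrete choice models. arXiv:2507.07286.
\item Ahn, D.S., Iijima, R. and Sarver, T. (2020). Naivete about temptation and self-control: Foundations for recursive naive quasi-hyperbolic discounting. \emph{Journal of Economic Theory} 189.
\item Allcott, H., Kim, J., Taubinsky, D. and Zinman, J. (2022). Are high-interest loans predatory? Theory and evidence from payday lending. \emph{Review of Economic Studies} 89.
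\item Augenblick, N. and Rabin, M. (2019). An experiment on time preference and misprediction in unpleasant tasks. \emph{Review of Economic Studies} 86.
\item Beran, R. and Hall, P. (1992). Estimating coefficient distributions in random coefficient regressions. \emph{Annals of Statistics} 20.
\item Borwein, P. and Erd\'elyi, T. (1995). \emph{Polynomials and Polynomial Inequalities}. Springer.
\item Carrera, M., Royer, H., Stehr, M., Sydnor, J. and Taubinsky, D. (2022). Who chooses commitment? Evidence and welfare implications. \emph{Review of Economic Studies} 89.
\item Daljord, \O., Nekipelov, D. and Park, M. (2019). Comments on ``Identification and semiparametric estimation of a finite horizon dynamic discrete choice model with a terminating action''. \emph{Quantitative Marketing and Economics} 17.
\item Dekel, E. and Lipman, B.L. (2012). Costly self-control and random self-indulgence. \emph{Econometrica} 80.
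\item Eliaz, K. and Spiegler, R. (2006). Contracting with diversely naive agents. \emph{Review of Economic Studies} 73.
\item Fang, H. and Wang, Y. (2015). Estimating dynamic discrete choice models with hyperbolic discounting, with an application to mammography decisions. \emph{International Economic Review} 56.
\item Heckman, J.J. and Vytlacil, E. (2005). Structural equations, treatment effects, and econometric policy evaluation. \emph{Econometrica} 73.
\item Heidhues, P. and K\H{o}szegi, B. (2010). Exploiting na\"ivete about self-control in the credit market. \emph{American Economic Review} 100.
\item Heidhues, P. and Strack, P. (2021). Identifying present bias from the timing of choices. \emph{American Economic Review} 111. Numbering follows arXiv:1905.03959.
\item Karlin, S. (1968). \emph{Total Positivity}. Stanford University Press.
\item Laibson, D. (1997). Golden eggs and hyperbolic discounting. \emph{Quarterly Journal of Economics} 112.
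\item Laury, S.K., McInnes, M.M. and Swarthout, J.T. (2012). Avoiding the curves: Direct elicitation of time preferences. \emph{Journal of Risk and Uncertainty} 44.
\item Lewbel, A. (2000). Semiparametric qualitative response model estimation with unknown heteroscedasticity or instrumental variables. \emph{Journal of Econometrics} 97.
\item Mahajan, A., Michel, C. and Tarozzi, A. (2020). Identification of time-inconsistent models: The case of insecticide treated nets. NBER working paper.
\item Martinez, S.-K., Meier, S. and Sprenger, C. (2023). Procrastination in the field: Evidence from tax filing. \emph{Journal of the European Economic Association} 21.
\item O'Donoghue, T. and Rabin, M. (2001). Choice and procrastination. \emph{Quarterly Journal of Economics} 116.
\item Strack, P. and Taubinsky, D. (2021). Dynamic preference ``reversals'' and time inconsistency. NBER working paper.
\item Tsakas, E. (2023). Belief identification by proxy. arXiv preprint, November 2023.
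\item Tsubota, T. (2021). Identifying dynamic discrete choice models with hyperbolic discounting. arXiv:2111.10721.
\end{list}
\end{small}

\end{document}
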